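\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.6em}{0.6em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Small BGK waves and nonlinear Landau damping:\\ short proofs and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Lin and Zeng on the periodic Vlasov-Poisson system. First, every homogeneous equilibrium is a limit in $W^{s,p}$ $(s<1+\frac1p)$ of BGK waves of any given period and speed. We take the potential to be a cosine and write down the distribution function, so no differential equation has to be solved. By convexity, the same construction covers the critical exponent $s=1+\frac1p$. Second, a solution has no electric field if it stays for all time close to a Penrose stable equilibrium, in a weighted Sobolev norm with more than $\frac32$ velocity derivatives. We obtain this from a cut-off and a Fourier transform in time, without decay estimates. The argument needs only the absence of neutral modes.
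\end{abstract}

\section{Introduction}

Electrons moving without collisions through a uniform background of immobile ions obey the Vlasov-Poisson system
\begin{subequations}\label{vp}
\begin{gather}
\partial_t f+v\cdot\nabla_x f-\vec E\cdot\nabla_v f=0,\label{vlasov}\\
\vec E=-\nabla_x\phi,\qquad \Delta\phi=\int_{\R^d}f\,dv-1.\label{poisson}
\end{gather}
\end{subequations}
Here $f(t,x,v)\ge0$, $v\in\R^d$, and $x$ lies in the torus $\T^d$ with periods $T_1,\dots,T_d$. Landau \cite{landau} found that the field decays in the linearization at a Maxwellian, and Mouhot and Villani \cite{mv} proved nonlinear decay for analytic perturbations of stable equilibria. On the other hand, Bernstein, Greene and Kruskal \cite{bgk} found travelling waves, now called BGK waves, whose field never decays. Lin and Zeng determined in which Sobolev norms such waves can approach a stable equilibrium, for $d=1$ in \cite{lz1} and for $d\ge2$ in \cite{lz2}. They showed that BGK waves accumulate at every homogeneous state in $W^{s,p}$ when $s<1+\frac1p$, and that all invariant structures near a stable state are trivial in weighted $H^s$ when $s>\frac32$. More recent work on BGK waves, including their stability, can be found in \cite{bghp,gl,stz}.

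This paper gives simpler proofs of both main theorems of \cite{lz2}, each in a slightly stronger form. As there, $W^{s,p}$ is defined by complex interpolation between $L^p$ and the Sobolev spaces of integer order.

\begin{theorem}\label{thm-exist}
Let $d\ge1$, $1<p<\infty$ and $0\le s\le1+\frac1p$. Let $f_0\in W^{s,p}(\R^d)$ be nonnegative, with $\int f_0\,dv=1$ and $\int|v|^2f_0\,dv<\infty$. Given $T_1>0$, $c\in\R$ and $\varepsilon>0$, put $\kappa=2\pi/T_1$. There are $r>0$ and a smooth function $f_\varepsilon(x_1,v)\ge0$, of minimal period $T_1$ in $x_1$ and compactly supported in $v$, such that
\[
f=f_\varepsilon(x_1-ct,v),\qquad \vec E=r\kappa\sin\big(\kappa(x_1-ct)\big)\,\vec e_1
\]
solves (\ref{vp}) and
\begin{equation}\label{close}
\int_0^{T_1}\!\!\int_{\R^d}(1+|v|^2)\,|f_\varepsilon-f_0|\,dv\,dx_1+\|f_\varepsilon-f_0\|_{W^{s,p}((0,T_1)\times\R^d)}<\varepsilon .
\end{equation}
\end{theorem}

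For $s<1+\frac1p$ this contains \cite[Theorem 1.1]{lz2} and \cite[Theorem 1]{lz1}. To our knowledge the case $s=1+\frac1p$ is new.

Write $\langle v\rangle=(1+|v|^2)^{1/2}$. For $s,b\ge0$, the space $H^{s,b}=H^{s,b}(\R^d)$ is normed by
\[
\|h\|_{H^{s,b}}=\|\langle v\rangle^{2b}h\|_{H^s}.
\]
This is equivalent to the norm $\|\langle v\rangle^{2b}(1-\Delta)^{s/2}h\|_{L^2}$ used in \cite{lz2}; see \cite[Section 4.2.2]{et}. Let $\Gamma=\prod_i\frac{2\pi}{T_i}\mathbf Z$ be the lattice of wave vectors. For $h=\sum_{k\in\Gamma}e^{ik\cdot x}h_k(v)$ we set
\[
\|h\|^2_{H_x^{s_x}H_v^{s_v,b}}=\sum_{k\in\Gamma}\langle k\rangle^{2s_x}\|h_k\|^2_{H^{s_v,b}} .
\]
A \emph{solution} below is a distributional solution of (\ref{vp}) with $f\ge0$, $f(t)$ integrable, and $\vec E\in L^2_{\rm loc}(\R;L^2(\T^d))$. Classical solutions and weak solutions of finite energy are included.

\begin{theorem}\label{thm-rigid}
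Let $d\ge2$, $b>\frac{d-1}4$, and
\begin{equation}\label{range}
\tfrac32<s_v\le s_0,\qquad s_x\ge0,\qquad s_x>\tfrac{d-4}2 .
\end{equation}
Let $f_0\in H^{s_0,b}(\R^d)$ satisfy Penrose's stability condition on $\T^d$, or only the weaker condition (\ref{nonres}). Then there is $\varepsilon_0>0$ such that every solution of (\ref{vp}) with
\begin{equation}\label{small}
\|f(t)-f_0\|_{H_x^{s_x}H_v^{s_v,b}}<\varepsilon_0\qquad\text{for all }t\in\R
\end{equation}
has $\vec E\equiv0$.
\end{theorem}

The conclusion holds almost everywhere, and so at every time if $\vec E$ is weakly continuous in $t$. The theorem contains \cite[Theorem 1.2]{lz2}, where Penrose stability and $s_x>\frac{d-3}2$ are assumed. Theorem \ref{thm-weighted} below gives BGK waves in the same scale of spaces for all $s_v\le\frac32$. So near a stable equilibrium the critical value $s_v=\frac32$ belongs to the side of existence.

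We now compare the proofs with earlier work. Lin and Zeng make the profile even near the wave speed and add a thin bump, chosen in three different cases, so that the ODE for the potential has a center. They then adjust the bump until a small periodic orbit has period $T_1$. Here the potential is fixed in advance as $r\cos\kappa x_1$. Poisson's equation then just asks that the density be a given affine function of the potential. This is a linear condition on $f$, and one explicit integral solves it. No bifurcation, period matching or case distinction is involved, and the only fractional estimate is the interpolation inequality.

The idea of prescribing the potential and solving an Abel equation goes back to \cite{bgk}; see also \cite[Section 6]{hh}. There the equation is solved for the trapped particles only, which in general creates a singularity on the separatrix. We cut off the data of the Abel equation smoothly instead, so the correction also reaches a thin layer of free particles and remains smooth. Modifying the profile in a thin layer at the wave speed, and the scaling which produces the exponent $1+\frac1p$, are due to \cite{lz1}; see \cite{hd} for an earlier construction of undamped waves. Profiles with a plateau appear in \cite{gl,val}.

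For Theorem \ref{thm-rigid}, the proof in \cite{lz2} combines time-weighted linear decay estimates, Duhamel's formula, a Sobolev product law and a translation in time. We keep from it the projection onto the wave direction and the use of (\ref{small}) to absorb the nonlinear term. The other steps are replaced by the inequality
\[
\int_\R\chi^2\|\vec E\|_{L^2_x}^2\,dt\le\int_\R(\chi')^2\,dt,\qquad \chi\in C_0^\infty(\R),
\]
which follows from the classical dispersion relation \cite{landau,penrose} at real frequencies. One concludes by spreading out $\chi$, as in the usual cut-off proof of Liouville theorems.

Section 2 contains the construction of the waves, and Section 3 the proof of Theorem \ref{thm-rigid}; the two are independent. No result of \cite{lz1,lz2} is used. We fix $\sigma\in C_0^\infty(-2,2)$ with $0\le\sigma\le1$ and $\sigma=1$ on $[-1,1]$. The letter $C$ stands for constants which may change from line to line.

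\section{Existence of BGK waves in $W^{s,p}$ $\left(s\le1+\frac1p\right)$}

In this section we write $v=(c+u,w)$ with $u\in\R$ and $w\in\R^{d-1}$, and view functions of $v$ as functions of $(u,w)$. For $d=1$ the variable $w$ is absent. Let $X$ be the Banach space with norm
\[
\|h\|_X=\|h\|_{W^{s,p}(\R^d)}+\int_{\R^d}(1+|v|^2)|h|\,dv .
\]
The only estimate we need is the scaling bound of Lemma \ref{lem-scale}, which is given after the proof.

\medskip
\begin{proof}[Proof of Theorem \ref{thm-exist}]
Call $F(v)$ \emph{admissible} if $F=\Phi(0,\cdot)$ for some smooth function $\Phi(y,v)\ge0$ which is defined for $y$ near $0$, vanishes for $v$ outside a bounded set, and satisfies
\begin{gather}
\partial_u\Phi+u\,\partial_y\Phi=0,\label{transport}\\
\int_{\R^d}\Phi(y,v)\,dv=(1-\kappa^2y)\int_{\R^d}\Phi(0,v)\,dv.\label{density}
\end{gather}
Both equations are linear, so the admissible functions form a convex cone. Let $\mathcal A$ be its closure in $X$.

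\medskip
\emph{Step 1. It suffices to show that $f_0\in\mathcal A$.}
Let $F$ be admissible with $\int F\,dv=1$. For small $r>0$ put
\[
\beta(x_1)=r\cos\kappa x_1,\qquad f_r(x_1,v)=\Phi(\beta(x_1),v),\qquad E_r=-\beta'.
\]
By (\ref{transport}) and (\ref{density}),
\[
u\,\partial_{x_1}f_r-E_r\,\partial_uf_r=\beta'\,(u\,\partial_y\Phi+\partial_u\Phi)=0,\qquad
\int f_r\,dv-1=-\kappa^2\beta=\beta''.
\]
Hence $f_r(x_1-ct,v)$ and $E_r(x_1-ct)\vec e_1$ solve (\ref{vp}). The second identity also shows that $f_r$ has minimal period $T_1$.

As $r\to0$, $f_r-F$ tends to zero uniformly with all its derivatives, and its support in $v$ stays bounded. So it tends to zero in the norm of (\ref{close}). In that norm $F-f_0$ is at most $C\|F-f_0\|_X$; this is clear for $s=0,2$ and follows by interpolation in between. It is therefore enough to approximate $f_0$ in $X$ by admissible functions of mass one. If $f_0\in\mathcal A$, we obtain these by dividing each approximant by its mass, which tends to one.

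\medskip
\emph{Step 2. Reduction to a profile with a plateau.}
Cutting off, mollifying and adding a small nonnegative bump, we approximate $f_0$ in $X$ by functions
\[
F\in C_0^\infty(\R^d),\qquad F\ge0,\qquad G(w):=F(0,w)\not\equiv0 .
\]
So it suffices to show that every such $F$ lies in $\mathcal A$. Let
\[
F_\lambda=\big(1-\sigma(u/\lambda)\big)F+\sigma(u/\lambda)\,G .
\]
Then $F_\lambda\ge0$, and $F_\lambda=G$ for $|u|\le\lambda$. Moreover $F_\lambda=F+\lambda K_\lambda(u/\lambda,w)$ with
\[
K_\lambda(\xi,w)=-\xi\sigma(\xi)\int_0^1\partial_uF(\tau\lambda\xi,w)\,d\tau .
\]
By Lemma \ref{lem-scale}, $F\in\mathcal A$ if every $F_\lambda\in\mathcal A$. We may thus assume in addition that, for some $a>0$,
\[
F(u,w)=G(w)\qquad\text{when }|u|\le2a .
\]
Put $m=\int G\,dw>0$.

\medskip
\emph{Step 3. Correction of the density.}
For $|y|<a^2/2$ define
\[
\Phi_0(y,u,w)=
\begin{cases}
G(w), & |u|\le a,\\[2pt]
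F\big(\operatorname{sgn}(u)\sqrt{u^2-2y},\,w\big), & |u|>a.
\end{cases}
\]
The second line also equals $G(w)$ when $a<|u|<\sqrt3\,a$, so $\Phi_0$ is smooth. It is nonnegative, has bounded support, solves (\ref{transport}), and equals $F$ at $y=0$. It misses (\ref{density}) by
\[
D(y)=(1-\kappa^2y)\int F\,dv-\int\Phi_0(y,v)\,dv ,
\]
a smooth function with $D(0)=0$. For $0<\lambda<a/3$ set
\[
D_\lambda(z)=\frac{\sigma(z)D(\lambda^2z)}{\lambda^2},\qquad
Q_\lambda(z)=\frac1{2\pi}\int_\R D_\lambda'\Big(z-\frac{\eta^2}2\Big)\,d\eta .
\]
Since $D_\lambda(z)=z\sigma(z)\int_0^1D'(\tau\lambda^2z)\,d\tau$, each derivative of $D_\lambda$ is bounded uniformly in $\lambda$. The same is true of $Q_\lambda$ and its derivatives on $z\le1$, because only $|\eta|\le\sqrt6$ contributes there. Also $Q_\lambda(z)=0$ for $z\le-2$. Polar coordinates in the $(\xi,\eta)$ plane give Abel's identity
\begin{equation}\label{abel}
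\int_\R Q_\lambda\Big(z-\frac{\xi^2}2\Big)\,d\xi=\int_0^\infty D_\lambda'\Big(z-\frac{\varrho^2}2\Big)\varrho\,d\varrho=D_\lambda(z).
\end{equation}
Now define, for $|y|<\lambda^2$,
\begin{equation}\label{formula}
\Phi_\lambda(y,u,w)=\Phi_0(y,u,w)+\frac\lambda m\,Q_\lambda\Big(\frac{y-u^2/2}{\lambda^2}\Big)\,G(w).
\end{equation}
The added term has the following three properties.
\begin{itemize}
\item It depends on $(y,u)$ only through $y-u^2/2$. Hence $\Phi_\lambda$ solves (\ref{transport}).
\item It is supported in $|u|\le\sqrt6\,\lambda<a$, where $\Phi_\lambda=(1+\lambda Q_\lambda/m)\,G$. Hence $\Phi_\lambda\ge0$ for small $\lambda$.
\item By (\ref{abel}), its integral in $v$ is $\lambda^2D_\lambda(y/\lambda^2)=D(y)$. Hence $\int\Phi_\lambda\,dv=(1-\kappa^2y)\int F\,dv$, which gives (\ref{density}).
\end{itemize}
So for all small $\lambda$ the function
\[
\Phi_\lambda(0,\cdot)=F+\lambda\widetilde K_\lambda(u/\lambda,w),\qquad \widetilde K_\lambda(\xi,w)=m^{-1}Q_\lambda(-\xi^2/2)\,G(w),
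\]
is admissible. Lemma \ref{lem-scale} yields $F\in\mathcal A$, and the theorem is proved.
\end{proof}

\begin{lemma}\label{lem-scale}
Let $1<p<\infty$ and $0\le s\le1+\frac1p$. Suppose that the functions $K_\lambda(\xi,w)$ are bounded in $C^2(\R^d)$ and supported in a fixed bounded set, and put $h_\lambda=\lambda K_\lambda(u/\lambda,w)$. If a closed convex subset of $X$ contains $F+h_\lambda$ for all small $\lambda>0$, then it contains $F$.
\end{lemma}

\begin{proof}
For $\lambda\le1$, a change of variables gives
\[
\int(1+|v|^2)|h_\lambda|\,dv\le C\lambda^2,\qquad
\|h_\lambda\|_{L^p}\le C\lambda^{1+\frac1p},\qquad
\|h_\lambda\|_{W^{2,p}}\le C\lambda^{-1+\frac1p}.
\]
Therefore
\[
\|h_\lambda\|_{W^{s,p}}\le C\|h_\lambda\|_{L^p}^{1-\frac s2}\|h_\lambda\|_{W^{2,p}}^{\frac s2}\le C\lambda^{1+\frac1p-s}.
\]
If $s<1+\frac1p$, then $h_\lambda\to0$ in $X$ and we are done.

If $s=1+\frac1p$, then $h_\lambda$ is bounded in the reflexive space $W^{s,p}$ and tends to zero in $L^p$. So it tends to zero weakly in $W^{s,p}$. By Mazur's lemma, for each $\lambda_1>0$ some convex combination of the $h_\lambda$ with $\lambda\le\lambda_1$ has $W^{s,p}$ norm less than $\lambda_1$. Its weighted $L^1$ norm is at most $C\lambda_1^2$. Letting $\lambda_1\to0$ proves the lemma.
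\end{proof}

The construction also gives the weighted version \cite[Theorem 2.1]{lz2}, again including the endpoint.

\begin{theorem}\label{thm-weighted}
Let $b\ge0$, $s_x\ge0$ and $0\le s_v\le\frac32$. Theorem \ref{thm-exist} remains true if $f_0\in W^{s,p}$ is replaced by $f_0\in H^{s_v,b}$, and the $W^{s,p}$ norm in (\ref{close}) by the $H_x^{s_x}H_v^{s_v,b}$ norm.
\end{theorem}

\begin{proof}
Replace $W^{s,p}$ by $H^{s_v,b}$ in the definition of $X$. In Step 1, $f_r-F\to0$ in $H_x^{s_x}H_v^{s_v,b}$, since all its derivatives tend to zero and its support in $v$ is bounded. The function $F-f_0$ has only the Fourier mode $k=0$, so its norm is $\|F-f_0\|_{H^{s_v,b}}$. In Step 2, the cut-offs of $f_0$ converge in $H^{s_v,b}$ because they commute with the weight. Each later approximation takes place among functions supported in a fixed bounded set. For these the norms of $H^{s_v,b}$ and $W^{s_v,2}$ are equivalent, so the rest of the proof applies with $p=2$.
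\end{proof}

\section{Invariant structures in $H_x^{s_x}H_v^{s_v,b}$ $\left(s_v>\frac32\right)$}

We work under the hypotheses of Theorem \ref{thm-rigid} and put $\theta=s_v-1>\frac12$. For a unit vector $\vec e$, write $v=\alpha\vec e+w$ with $w\perp\vec e$, and let
\[
h_{\vec e}(\alpha)=\int_{\vec e^{\,\perp}}h(\alpha\vec e+w)\,dw .
\]
We begin with two elementary facts. The first is also in \cite{lz2}, with a different proof.

\begin{lemma}\label{lem-proj}
(i) For $s\ge0$ and $b>\frac{d-1}4$ we have, uniformly in $\vec e$,
\[
\|h_{\vec e}\|_{H^s(\R)}\le\int_{\vec e^{\,\perp}}\|h(\alpha\vec e+w)\|_{H^s_\alpha}\,dw\le C\|h\|_{H^{s,b}} .
\]

(ii) For $\varphi\in H^\theta(\R)$ and $y\in\R$, the limit
\[
\mathcal C\varphi(y)=\lim_{\delta\to0^+}\int_\R\frac{\varphi(\alpha)}{\alpha-y-i\delta}\,d\alpha=P\!\int_\R\frac{\varphi(\alpha)}{\alpha-y}\,d\alpha+i\pi\varphi(y)
\]
exists. It is continuous in $y$, tends to zero as $|y|\to\infty$, and satisfies $|\mathcal C\varphi(y)|\le C\|\varphi\|_{H^\theta}$.
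\end{lemma}

\begin{proof}
(i) The first inequality is Minkowski's. Let $\psi=\langle v\rangle^{2b}h$. The function $\langle v\rangle^{-2b}$ and each of its $\alpha$-derivatives are bounded by $C\langle w\rangle^{-2b}$. Hence $\|h\|_{H^s_\alpha}\le C\langle w\rangle^{-2b}\|\psi\|_{H^s_\alpha}$ for almost every $w$. Since $4b>d-1$, the Cauchy-Schwarz inequality bounds the integral in $w$ by $C\|\psi\|_{L^2_wH^s_\alpha}\le C\|\psi\|_{H^s}$.

(ii) Let $\hat\varphi(\xi)=\int e^{-i\alpha\xi}\varphi\,d\alpha$. Since $\theta>\frac12$, we have $\|\hat\varphi\|_{L^1}\le C\|\varphi\|_{H^\theta}$. By Parseval's identity, the integral with $\delta>0$ equals $i\int_0^\infty e^{i(y+i\delta)\xi}\hat\varphi(\xi)\,d\xi$. Thus
\[
\mathcal C\varphi(y)=i\int_0^\infty e^{iy\xi}\hat\varphi(\xi)\,d\xi ,
\]
which gives the bound, the continuity and the decay. The principal value expression is Plemelj's formula for the H\"older continuous function $\varphi$.
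\end{proof}

By Lemma \ref{lem-proj}(i), $f_{0,\vec e}'$ is bounded in $H^\theta(\R)$ uniformly in $\vec e$. Our assumption on $f_0$ is that, for every $k\in\Gamma\setminus\{0\}$ and $\vec e=k/|k|$,
\begin{equation}\label{nonres}
|k|^2\ne P\!\int_\R\frac{f_{0,\vec e}'(\alpha)}{\alpha-y}\,d\alpha\qquad\text{whenever }f'_{0,\vec e}(y)=0 .
\end{equation}
Penrose's stability condition, as stated in \cite{lz2}, is (\ref{nonres}) with $>$ in place of $\ne$.

Since $f_0$ is real, (\ref{nonres}) says that $|k|^2-\mathcal Cf'_{0,\vec e}(y)$ has no real zero $y$. For each $k$ this function is continuous and tends to $|k|^2$ at infinity. For all but finitely many $k$ its modulus exceeds $|k|^2/2$, by Lemma \ref{lem-proj}(ii). So there is $c_0>0$ with
\begin{equation}\label{lower}
\big|\,|k|^2-\mathcal Cf'_{0,\vec e}(y)\big|\ge c_0|k|^2\qquad\text{for all }y\in\R,\ k\in\Gamma\setminus\{0\}.
\end{equation}

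The next lemma estimates one Fourier mode of the linearized system with a source.

\begin{lemma}\label{lem-linear}
Let $k\in\Gamma\setminus\{0\}$ and $\vec e=k/|k|$. Suppose that $h\in L^1(\R\times\R^d)$ and $S\in L^2(\R;H^{\theta,b})$ vanish for large $|t|$, and that in the sense of distributions
\[
\partial_th+ik\cdot v\,h=\mathcal E(t)\,\vec e\cdot\nabla f_0+S,\qquad \mathcal E(t)=\frac i{|k|}\int h(t,v)\,dv .
\]
Then $|k|^2\|\mathcal E\|_{L^2(\R)}\le C\|S\|_{L^2(\R;H^{\theta,b})}$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Fix $\omega\in\R$ and put $y=\omega/|k|$. Let a tilde denote the transform $\int e^{i\omega t}(\cdot)\,dt$. Transforming the equation and integrating in $w$, which Lemma \ref{lem-proj}(i) permits, we get
\[
i|k|(\alpha-y)\,\tilde h_{\vec e}(\alpha)=\tilde{\mathcal E}\,f'_{0,\vec e}(\alpha)+\tilde S_{\vec e}(\alpha)\qquad\text{for a.e. }\alpha .
\]
Divide by $\alpha-y-i\delta$, integrate in $\alpha$, and let $\delta\to0^+$. Since $\tilde h_{\vec e}\in L^1(\R)$, the left side tends to $i|k|\int\tilde h\,dv=|k|^2\tilde{\mathcal E}$ by dominated convergence. Hence
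\[
\big(|k|^2-\mathcal Cf'_{0,\vec e}(y)\big)\,\tilde{\mathcal E}=\mathcal C\tilde S_{\vec e}(y).
\]
By (\ref{lower}) and Lemma \ref{lem-proj}, $|k|^2|\tilde{\mathcal E}(\omega)|\le C\|\tilde S(\omega)\|_{H^{\theta,b}}$. Now square, integrate in $\omega$, and apply Plancherel's theorem, on the right for functions with values in the Hilbert space $H^{\theta,b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Let $g=f-f_0$. By (\ref{poisson}), the mass of $f(t)$ is $|\T^d|$ and the mode $\vec E_0$ vanishes. For $k\ne0$ we have $f_k=g_k$, $\vec E_k=ik|k|^{-2}\int f_k\,dv$, and
\[
\partial_tf_k+ik\cdot v\,f_k=\vec E_k\cdot\nabla f_0+N_k,\qquad N_k=\sum_{l\in\Gamma}\vec E_l\cdot\nabla_vg_{k-l}.
\]
The gradient is bounded from $H^{s_v,b}$ to $H^{\theta,b}$. So the Cauchy-Schwarz inequality and (\ref{small}) give, for almost every $t$,
\[
\|N_k\|^2_{H^{\theta,b}}\le C\Big(\sum_l|\vec E_l|\,\|g_{k-l}\|_{H^{s_v,b}}\Big)^2\le C\varepsilon_0^2\sum_l\langle k-l\rangle^{-2s_x}|\vec E_l|^2 .
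\]
Let $\chi\in C_0^\infty(\R)$ be real. Apply Lemma \ref{lem-linear} to $h=\chi f_k$, for which $\mathcal E\vec e=\chi\vec E_k$ and $S=\chi N_k+\chi'g_k$. This yields
\begin{equation}\label{mode}
\int\chi^2|\vec E_k|^2dt\le\frac{C\varepsilon_0^2}{|k|^4}\sum_l\langle k-l\rangle^{-2s_x}\int\chi^2|\vec E_l|^2dt+\frac C{|k|^4}\int(\chi')^2\|g_k\|^2_{H^{s_v,b}}\,dt .
\end{equation}
By (\ref{range}), $s_x\ge0$ and $4+2s_x>d$. Hence, uniformly in $l$,
\[
\sum_{k\ne0}|k|^{-4}\langle k-l\rangle^{-2s_x}\le C\sum_k\big(\langle k\rangle^{-4-2s_x}+\langle k-l\rangle^{-4-2s_x}\big)\le C .
\]
Summing (\ref{mode}) over $k\ne0$ and using (\ref{small}) once more, we obtain
\[
\int\chi^2\|\vec E\|_{L^2_x}^2\,dt\le C_1\varepsilon_0^2\int\chi^2\|\vec E\|_{L^2_x}^2\,dt+C_1\varepsilon_0^2\int(\chi')^2\,dt ,
\]
where $C_1$ does not depend on $\chi$, $\varepsilon_0$ or the solution. The left side is finite. If $C_1\varepsilon_0^2\le\frac12$, it follows that $\int\chi^2\|\vec E\|^2_{L^2_x}\,dt\le\int(\chi')^2\,dt$. The choice $\chi(t)=\sigma(t/R)$ gives
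\[
\int_{-R}^R\|\vec E(t)\|^2_{L^2_x}\,dt\le\frac1R\int_\R(\sigma')^2\,dt .
\]
Letting $R\to\infty$, we conclude that $\vec E\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgk} I. B. Bernstein, J. M. Greene and M. D. Kruskal, \emph{Exact nonlinear plasma oscillations}, Phys. Rev. 108 (1957), 546--550.

\bibitem{bghp} D. Bian, E. Grenier, W. Huang and B. Pausader, \emph{Stability and instability of small BGK waves}, arXiv:2601.10030.

\bibitem{et} D. E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge University Press, 1996.

\bibitem{gl} Y. Guo and Z. Lin, \emph{The existence of stable BGK waves}, Comm. Math. Phys. 352 (2017), 1121--1152.

\bibitem{hh} D. Han-Kwan and M. Hauray, \emph{Stability issues in the quasineutral limit of the one-dimensional Vlasov-Poisson equation}, Comm. Math. Phys. 334 (2015), 1101--1152.

\bibitem{hd} J. P. Holloway and J. J. Dorning, \emph{Undamped plasma waves}, Phys. Rev. A 44 (1991), 3856--3868.

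\bibitem{landau} L. Landau, \emph{On the vibration of the electronic plasma}, J. Phys. USSR 10 (1946), 25--34.

\bibitem{lz1} Z. Lin and C. Zeng, \emph{Small BGK waves and nonlinear Landau damping}, Comm. Math. Phys. 306 (2011), 291--331; arXiv:1003.3005.

\bibitem{lz2} Z. Lin and C. Zeng, \emph{Small BGK waves and nonlinear Landau damping (higher dimensions)}, Indiana Univ. Math. J. 61 (2012), 1711--1735; arXiv:1106.4368.

\bibitem{mv} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{penrose} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.

\bibitem{stz} M. Suzuki, M. Takayama and K. Z. Zhang, \emph{Traveling waves of the Vlasov-Poisson system}, arXiv:2306.13459.

\bibitem{val} F. Valentini, D. Perrone, F. Califano, F. Pegoraro, P. Veltri, P. J. Morrison and T. M. O'Neil, \emph{Undamped electrostatic plasma waves}, Phys. Plasmas 19 (2012), 092103.

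\end{thebibliography}

\end{document}
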